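\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}

\begin{document}

\title[A short solution of a class number one problem]{A short solution of the class number one problem for the fields $\Q\left(\sqrt{(an)^2+4a}\right)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bir\'o and Lapkova that $\Q(\sqrt d)$ has class number greater than one if $d=(an)^2+4a>1253$ is square-free and $a,n$ are odd and positive. The proof includes Yokoi's case $a=1$, uses no $L$-functions and needs no computer.
\end{abstract}

\maketitle

\section{Introduction}

Let $a$ and $n$ be odd positive integers for which $d=(an)^2+4a$ is square-free, and let $h(d)$ be the class number of $K=\Q(\sqrt d)$. These discriminants are of Richaud--Degert type. Their fundamental units are small, so $h(d)\to\infty$ by Siegel's theorem, but this does not locate the last field of class number one. Mollin and Williams \cite{MW} listed the fields of class number one up to one possible exception. The exception was ruled out by Bir\'o \cite{B} for $a=1$ (Yokoi's conjecture), and by Bir\'o and Lapkova \cite{BL} for the whole family. Our purpose is to prove their result more simply.

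The proof in \cite{BL} derives congruences in cyclotomic fields from the Bir\'o--Granville formula \cite{BG} for partial zeta values. About 57 hours of computation are used to exploit them, and the main theorems of \cite{B} and of Lapkova \cite{L} are needed for the cases that remain.

A second route was opened in October 2026 by OpenAI's proof \cite{OAI} that there are no Landau--Siegel zeros. That proof was simplified by Kerr \cite{Ke}, and then by Barreto, Green, van Dijk and others, whose work we know from the accounts of Granville \cite{Gr} and Guo \cite{Gu}. Explicit versions are in \cite{Ba}, \cite{Ki} and \cite{Gu}. Together with an estimate for $L(1,\chi)$ and the class number formula, they reduce our problem to a finite search. Kimura \cite{Ki} carried out such a reduction for imaginary quadratic fields.

We quote none of these results, but we take our main idea from the second route. The use of the Frobenius congruence at inert primes, with a weighted degree, is due to \cite{OAI}. An auxiliary polynomial obtained from the box principle appears in \cite{Ke}. The products $x^r(x^p-y)^k$ and their derivatives in $x$ are credited to Green in \cite[\S1.3]{Gu}. Our Theorem \ref{thm:primes} is a variant of the inequalities proved in \cite[\S4]{Gr} and \cite[\S3]{Gu}, which are the closest earlier work.

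We shorten this route in three places. First, we apply Minkowski's theorem with factorial weights, so that Legendre's formula for $i!$ replaces the estimates of Chebyshev and Mertens, and explicit constants come from a single inequality. Second, a Wronskian, as in the Thue--Siegel method \cite{S}, replaces the choice of an auxiliary prime and the reduction modulo it. Third, a descent on a binary quadratic form replaces the class number formula and all character sums. The outcome is the bound $an<1600$, below which one can sieve by hand. In this way we obtain the full result of \cite{BL}:

\begin{thm}\label{thm:1}
Let $a$ and $n$ be odd positive integers, and suppose that $d=(an)^2+4a$ is square-free and greater than $1253$. Then $h(d)>1$.
\end{thm}

\section{Notation and plan of the paper}

The letter $p$ always denotes a prime. We write $\Oc_K$ for the ring of integers of $K=\Q(\sqrt d)$ and $\bar\theta$ for the conjugate of $\theta\in K$. A prime is \emph{non-inert} if it splits or ramifies in $K$. Thus an odd $p$ is non-inert exactly when $\Leg dp\ne-1$. If $p$ is inert, then conjugation induces the Frobenius automorphism of the field $\Oc_K/p\Oc_K$, that is,
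\begin{equation}\label{eq:frob}
\theta^p\equiv\bar\theta\pmod{p\Oc_K}\qquad(\theta\in\Oc_K).
\end{equation}
On polynomials in $x$ and $y$ we put $\partial=\partial/\partial x$.

We use Minkowski's theorem on linear forms \cite[Chapter XXIV]{HW}: if $L_1,\dots,L_N$ are real linear forms in $N$ variables with determinant $\Delta\ne0$, and $C_1,\dots,C_N$ are positive numbers with product at least $|\Delta|$, then there is a nonzero integer point at which $|L_k|\le C_k$ for every $k$.

In \S\ref{sec:primes} we show that every real quadratic field of odd discriminant has many small non-inert primes. In \S\ref{sec:apply} we show that a field of our family with class number one has few of them, and we deduce that $an<1600$. We set up a sieve for this range in \S\ref{sec:further} and complete the proof in \S\ref{sec:proof}. The only calculations are a sum of 25 terms, a few numerical inequalities and this sieve. They were done by hand.

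\section{A Theorem on Non-inert Primes}\label{sec:primes}

The special shape of $d$ and the class number play no role in this section.

\begin{thm}\label{thm:primes}
Let $d>100$ be square-free with $d\equiv1\pmod4$. Then
$$\sigma:=\sum_{\substack{100<p<100d^2\\ p\ \text{\rm non-inert}}}\frac{\log p}{p}>0.69\log d-3.6 .$$
\end{thm}

Call $f\in\Q[x,y]$ \emph{admissible} if $(\partial^lf)(\theta,\bar\theta)\in\Oc_K$ for all $l\ge0$ and all $\theta\in\Oc_K$. By Leibniz's rule the admissible polynomials form a ring, and this ring contains $\Z[x,y]$. If $\sigma$ were small, we could find a nonzero admissible polynomial so small that it would have too many zeros. The first lemma supplies the denominators needed for this, and the second limits the zeros. Put
$$D_i=\prod_{\substack{p>100\\ p\text{ inert}}}p^{\lfloor i/p\rfloor}.$$

\begin{lem}\label{lem:basis}
For every $i\ge0$ there is an admissible polynomial $F_i$ such that $F_i-x^i/D_i$ contains only monomials $x^ry^s$ with $r<i$ and $r+100s\le i$.
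\end{lem}

\begin{proof}
Let $p>100$ be inert and let $k=\lfloor i/p\rfloor$. The polynomial $(x^p-y)/p$ is admissible by \eqref{eq:frob}, because its derivative $x^{p-1}$ lies in $\Z[x,y]$. Hence
$$x^{i-kp}\left(\frac{x^p-y}{p}\right)^k$$
is admissible. It equals $x^i/p^k$ plus multiples of the monomials $x^{i-ps}y^s$ with $1\le s\le k$. By partial fractions, $1/D_i$ is an integer combination of finitely many of the numbers $p^{-\lfloor i/p\rfloor}$. We take for $F_i$ the same combination of the polynomials above.
\end{proof}

\begin{lem}\label{lem:zeros}
Let $0\ne f\in\R[x,y]$ have degree less than $A$ in $x$ and less than $B$ in $y$, where $A,B$ are positive integers. Suppose that $\partial^lf$ vanishes for all $0\le l<2B$ at $M$ points $(x_k,y_k)\in\R^2$, where the $x_k$ are distinct and the $y_k$ are distinct. Then $M<A+B$.
\end{lem}

\begin{proof}
Write $f=\sum_{j<B}f_j(x)y^j$ and let $g_1,\dots,g_r$ be a basis of the real vector space spanned by the $f_j$. Then $1\le r\le B$, and the Wronskian $W=\det\bigl(g_s^{(t-1)}\bigr)_{1\le s,t\le r}$ is a nonzero polynomial of degree less than $AB$. A change of basis multiplies $W$ by a nonzero constant.

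The polynomial $f(x,y_k)$ is identically zero for fewer than $B$ values of $k$. For any other $k$ we may choose the basis with $g_1=f(x,y_k)$. Then $(x-x_k)^{2B}$ divides $g_1$, so $(x-x_k)^B$ divides $g_1,g_1',\dots,g_1^{(r-1)}$ and hence $W$. Therefore there are fewer than $A$ such values of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
Assume that $\sigma\le0.69\log d-3.6$, and put
$$B=d^2,\qquad A=100B,\qquad R=6d^{5/4},\qquad \kappa=6d^{3/4}.$$
By Legendre's formula the exponent of $p$ in $i!$ is at most $\lfloor i/p\rfloor+i/(p^2-p)\le i/(p-1)$. So for $0\le i<A$ we have
$$\log\frac{i!}{D_i}\le i\left(\sigma+\sum_{p<100}\frac{\log p}{p-1}+\sum_{p>100}\frac{\log p}{p^2-p}\right).$$
The first sum is less than $4.12$, and the second is less than $\int_{100}^\infty t^{-2}\log(t+1)\,dt<0.06$. Since $\log6>1.79$, our assumption gives
\begin{equation}\label{eq:gain}
\log\frac{\kappa^iD_i}{i!}\ge(0.06\log d+1.2)\,i\qquad(0\le i<A).
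\end{equation}

Let $I$ be the set of pairs of integers $i,j\ge0$ with $i+100j<A$. For integers $z_{ij}$ consider the admissible polynomial
$$f=\sum_{(i,j)\in I}z_{ij}\,y^jF_i=\sum_{(i,j)\in I}c_{ij}\,x^iy^j .$$
By Lemma \ref{lem:basis} no other monomials occur. Moreover, when $I$ is ordered by increasing $i$, the $c_{ij}$ form a triangular system of linear forms in the $z_{ij}$, with determinant $\prod_{(i,j)\in I}D_i^{-1}$. We claim that we can choose $f\ne0$ with
\begin{equation}\label{eq:small}
|c_{ij}|\le C_{ij}:=\frac{1}{B\kappa^{2B}e^{\kappa R}}\cdot\frac{\kappa^i}{i!\,R^j}\qquad\text{for all }(i,j)\in I .
\end{equation}
By Minkowski's theorem it is enough to show that the mean of $\log(C_{ij}D_i)$ over $I$ is positive. For each $0\le j<B$ the index $i$ runs over $0\le i<100(B-j)$. Hence the mean of $j$ is $(B-1)/3$, and the mean of $i$ is $50(2B+1)/3-1/2>100B/3$. By \eqref{eq:gain} and $\kappa R=36B$, the mean of $\log(C_{ij}D_i)$ is at least $B$ times
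\begin{multline*}
\frac{100}{3}(0.06\log d+1.2)-\frac13\log R-2\log\kappa-36-\frac{\log B}{B}\\
=\frac{\log d}{12}+4-\frac73\log6-\frac{\log B}{B}>0.38+4-4.19-0.01>0 .
\end{multline*}
This proves the claim.

Now let $\theta\in\Oc_K$ satisfy $|\theta|\le R$ and $|\bar\theta|\le R$. For $0\le l<2B$ we get from \eqref{eq:small} that
$$|(\partial^lf)(\theta,\bar\theta)|\le\frac{1}{\kappa^{2B}e^{\kappa R}}\sum_{i\ge l}\frac{\kappa^iR^{i-l}}{(i-l)!}=\kappa^{l-2B}<1 .$$
The conjugate number $(\partial^lf)(\bar\theta,\theta)$ satisfies the same bound. These numbers are algebraic integers, so they are zero. By Lemma \ref{lem:zeros} there are fewer than $A+B=101d^2$ such $\theta$.

On the other hand, the points $(\theta,\bar\theta)$ with $\theta\in\Oc_K$ form a lattice. The basis $1,(1+\sqrt d)/2$ gives a fundamental parallelogram of area $\sqrt d$, whose width in each coordinate is less than $\sqrt d$. Its translates by our points therefore cover the square $|x|,|y|\le R-\sqrt d$. So the number of these points is at least
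$$\frac{4(R-\sqrt d)^2}{\sqrt d}>\frac{4(5.5\,d^{5/4})^2}{\sqrt d}=121d^2,$$
a contradiction.
\end{proof}

\section{Application of Theorem \ref{thm:primes} to the Discriminants $(an)^2+4a$}\label{sec:apply}

In this section and the next, $a$ and $n$ are odd positive integers, $m=an$, the number $d=m^2+4a$ is square-free, and \emph{we assume that $h(d)=1$}.

The following descent is of a classical kind; compare \cite{Le}. The last assertion of the lemma is known from \cite[Fact B]{B} and \cite[Claim 5.1]{L}.

\begin{lem}\label{lem:descent}
Every non-inert prime $p\ne a$ can be written as
\begin{equation}\label{eq:rep}
p=bu^2+muv-cv^2,
\end{equation}
where $(b,c)$ is $(1,a)$ or $(a,1)$, and $u,v$ are positive integers with $bu^2+cv^2\le p$. Moreover $p>m/2$.
\end{lem}

\begin{proof}
We have $\Oc_K=\Z+\Z\omega$ with $\omega=(m+\sqrt d)/2$, and the norm of $s+t\omega$ is $s^2+mst-at^2$. There is an ideal of norm $p$, and it is principal, so this form represents $p$ or $-p$. Taking $(u,v)=(s,t)$ or $(t,-s)$ respectively, we obtain a solution of \eqref{eq:rep} in integers.

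Choose a solution with $|u|+|v|$ minimal. We have $u\ne0$ since $p>0$, and $v\ne0$ since $p\ne a$. Changing both signs if necessary, we may assume that $u>0$. As $b$ and $c$ divide $m$, the pairs $(-u-mv/b,\,v)$ and $(u,\,mu/c-v)$ are also integer solutions. Thus $|u+mv/b|\ge|u|$ and $|mu/c-v|\ge|v|$, which means that
$$v(mv+2bu)\ge0\qquad\text{and}\qquad mu\ge2cv .$$
If $v<0$, the first inequality gives $p=u(bu+mv)-cv^2<0$. So $v>0$, and the second gives
$$p\ge bu^2+\tfrac12muv\ge bu^2+cv^2 .$$
The middle expression is greater than $m/2$.
\end{proof}

\begin{lem}\label{lem:count}
Let $N(T)$ be the number of non-inert primes $p\le T$ other than $a$. For every $T>0$ we have
$$N(T)\le\rho T,\qquad\text{where}\quad\rho=\frac{2\log m+3}{m}.$$
\end{lem}

\begin{proof}
Fix $(b,c)$. If $p\le T$ in Lemma \ref{lem:descent}, then $u\le U:=\sqrt{T/b}$, $v\le V:=\sqrt{T/c}$ and $muv\le T+cv^2$. Hence
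$$u\le\min\left(U,\frac{T}{mv}\right)+\frac{cV}{m}.$$
Summing over $1\le v\le V$, we see that the number of pairs $(u,v)$ is at most
$$\int_0^V\min\left(U,\frac{T}{mt}\right)dt+\frac{cV^2}{m}=\frac Tm\left(2+\log\frac{m}{\sqrt a}\right).$$
If $a=1$ there is only one choice of $(b,c)$. If $a\ge3$ there are two, and $4-\log a<3$.
\end{proof}

Comparison with Theorem \ref{thm:primes} now gives our bound.

\begin{lem}\label{lem:bound}
We have $m<1600$.
\end{lem}

\begin{proof}
Suppose that $m\ge1600$, and put $A=100d^2$. The function $w(t)=(\log t)/t$ decreases for $t\ge100$. Thus a possible term $p=a$ contributes less than $w(100)<0.05$ to $\sigma$. By partial summation and Lemma \ref{lem:count}, the other terms contribute at most
$$N(A)w(A)-\int_{100}^AN(t)w'(t)\,dt\le\rho\left(\log100+\int_{100}^Aw(t)\,dt\right)<\frac\rho2\log^2A .$$
From $m^2<d<(m+2)^2$ we get $\log d>2\log m$ and $\log A<4\log m+4.62$. So Theorem \ref{thm:primes} yields
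$$1.38\log m-3.65<\frac{(2\log m+3)(4\log m+4.62)^2}{2m}.$$
At $m=1600$ the left side is $6.53\ldots$ and the right side is $6.46\ldots$. For $m\ge1600$ the left side increases and the right side decreases, so the inequality is impossible.
\end{proof}

\section{Further Consequences of Lemma \ref{lem:descent}}\label{sec:further}

\begin{lem}\label{lem:a}
Either $a=1$, or $a$ is a prime congruent to $3$ modulo $4$.
\end{lem}

\begin{proof}
A composite $a$ would have a prime factor $p\le a/3<m/2$. This $p$ ramifies, contrary to Lemma \ref{lem:descent}. If $a>1$ and $a\equiv1\pmod4$, then $d=a(an^2+4)$ is the product of two coprime fundamental discriminants greater than $1$. In that case $K(\sqrt a)$ is a totally real unramified quadratic extension of $K$, and $h(d)$ is even by genus theory.
\end{proof}

\begin{lem}\label{lem:sieve}
Suppose that $d>1253$, and let $p\le17$ be an odd prime other than $a$. If $p\mid n$, then $\Leg ap=-1$. If $p\nmid n$, then $an^2$ is congruent modulo $p$ to one of the following numbers.
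$$\begin{array}{r|l@{\qquad\qquad}r|l}
p&an^2\bmod p&p&an^2\bmod p\\ \hline
3&1&11&3,4,8,9,10\\
5&2,4&13&1,3,4,5,6,8\\
7&1,2,5&17&1,2,5,8,11,12,14,16
\end{array}$$
\end{lem}

\begin{proof}
Since $m$ is odd and $m^2+4m\ge d>1253$, we have $m\ge35$. So $p<m/2$, and $\Leg dp=-1$ by Lemma \ref{lem:descent}. If $p\mid n$, then $d\equiv4a\pmod p$. If $p\nmid n$, we use $n^2d=k(k+4)$ with $k=an^2$. The table lists the $k$ for which $k(k+4)$ is a quadratic non-residue modulo $p$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof}

Suppose that $d>1253$ and $h(d)=1$. By Lemmas \ref{lem:bound} and \ref{lem:a} we have $an<1600$, where $n$ is odd and $a$ is $1$ or a prime congruent to $3$ modulo $4$. We sieve these pairs $(a,n)$ by Lemma \ref{lem:sieve}, and we record an intermediate stage to make the check easy to repeat.

For $a\le7$ the primes $3,5,7$ leave the classes
$$\begin{array}{ll}
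a=1,&\pm n\equiv13,17,43,53,67,73,83,97\pmod{210},\\
a=3,&\pm n\equiv5,7,23,33,35\pmod{70},\\
a=7,&\pm n\equiv1,5,11\pmod{30}.
\end{array}$$
For $a\ge11$ they leave
$$\begin{array}{ll}
n=1,&a=79,127,379,439,499,547,607,859,919,967,1087,1279,1447,\\
n=3,&a=71,83,251,263,431,491,503,
\end{array}$$
and the pairs in the following lists.
$$\begin{array}{r|l@{\qquad}r|l@{\qquad}r|l}
n&a&n&a&a&n\\ \hline
5&67,163,283&15&23,47&11&33,87,93,117,123\\
7&31,103,223&17&43&19&29,41,49,71\\
9&59,107&19&67,79&23&27,33,57\\
11&67,127,139&21&47,59&31&23,37,47\\
13&43,103&&&43&25
\end{array}$$

After the primes $11,13,17$ have also been applied, $36$ pairs remain in all. Each of them appears below next to a prime $p$ with $\Leg dp\ne-1$.
$$\begin{array}{c|l}
p&(a,n)\\ \hline
19&(1,n)\text{ for }n=113,277,713,883,1117,1483,1543,1597,\\
&(3,n)\text{ for }n=257,313,357,523,527,\\
&(7,n)\text{ for }n=19,85,121,151,215,\\
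&(23,57),\ (127,11)\\
23&(1,193),\ (3,315),\ (3,467),\ (7,91),\ (11,33),\ (31,23),\ (83,3)\\
29&(1,613),\ (1,743),\ (1,1457),\ (3,285),\ (3,287),\ (1087,1)\\
31&(1,157),\ (47,15)\\
37&(7,71)
\end{array}$$
In every case $p\ne a$ and $an\ge113>2p$. This contradicts Lemma \ref{lem:descent}, and Theorem \ref{thm:1} follows. \qed

\end{document}
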